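# A calculus proof of the Dinew–Do–Tô theorem on complex Hessian type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinew, Do and Tô proved comparison, existence, uniqueness and sharp Hölder regularity for viscosity solutions of $f(\lambda(Hu))=\psi(z,u)$. We give a short, self-contained proof using only calculus, compactness and linear algebra. The new step is an elementary proof of the Jensen–Ishii maximum principle, which removes both Alexandrov's theorem and Jensen's lemma from the argument.

## 1. The theorem

Let $\Gamma\subsetneq\mathbb R^n$ be an open convex symmetric cone containing the positive orthant. Let $f\in C(\overline\Gamma)$ be symmetric, nondecreasing in each variable, positive in $\Gamma$ and zero on $\partial\Gamma$. Extend $f$ by zero to $\mathbb R^n$. For a Hermitian matrix $A$ with eigenvalues $\lambda(A)$, put
$$F(A)=f(\lambda(A)),\qquad \mathcal C=\{A:\lambda(A)\in\overline\Gamma\}.$$
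Eigenvalues are continuous and monotone in $A$, so $F$ is continuous and nondecreasing. Since $\Gamma\cap(-\Gamma)=\emptyset$,
$$F(A)>0\quad\Longrightarrow\quad A\in\mathcal C\ \text{ and }\ F(-A)=0.\tag{1}$$

Let $\Omega\subset\mathbb C^n$ be a bounded domain, and let $\psi\in C(\Omega\times\mathbb R)$ be nondecreasing in its last variable. Writing $Hu=(u_{j\bar k})$, we study
$$F(Hu)=\psi(z,u).\tag{2}$$
An *upper test* of $u$ at $z$ is a $C^2$ function $q$ with $q\ge u$ near $z$ and $q(z)=u(z)$. A *lower test* is defined with $q\le u$.

- A *subsolution* is a bounded upper semicontinuous $u$ whose upper tests satisfy $Hq(z)\in\mathcal C$ and $F(Hq(z))\ge\psi(z,u(z))$.
- A *supersolution* is a bounded lower semicontinuous $v$ whose lower tests satisfy $F(Hq(z))\le\psi(z,v(z))$.
- A *solution* is both.

For $\psi>0$ the admissibility condition $Hq(z)\in\mathcal C$ is automatic, and these are the definitions of [DDT]. In general it must be imposed, since otherwise the subsolution condition is empty for $\psi=0$.

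As in [DDT], we assume one of two conditions.

**(H1)** $f$ is concave and homogeneous of degree one on $\Gamma$.

**(H2)** The radial derivative satisfies $\sum_i\lambda_if_i\ge\nu(f)$ in $\Gamma$, for a nondecreasing $\nu:(0,\infty)\to(0,\infty)$. Also $\inf_\Omega\psi(\cdot,s)>0$ for every $s$.

Call $\Omega$ *strictly $\Gamma$-pseudoconvex* if it has a $C^2$ defining function $\rho_0$ near $\partial\Omega$ with $\lambda(H\rho_0)\in\Gamma$ on $\partial\Omega$. This is the sense in which $\Gamma$-pseudoconvexity is used in the existence proof of [DDT]. With $\overline\Gamma$ in place of $\Gamma$, existence already fails for the Monge–Ampère equation on a convex domain with a complex disc in its boundary.

**Theorem.** *Assume (H1) or (H2).*

**(a) Comparison.** *If $u$ is a subsolution and $v$ a supersolution, then*
$$\sup_\Omega(u-v)\le\max\Big\{0,\ \limsup_{z\to\partial\Omega}(u-v)\Big\}.$$

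**(b) Existence and uniqueness.** *Suppose also that $f$ is homogeneous of degree one, $0\le\psi\in C(\overline\Omega\times\mathbb R)$, and $\Omega$ is strictly $\Gamma$-pseudoconvex. For every $\varphi\in C(\partial\Omega)$ there is a unique solution $u\in C(\overline\Omega)$ with $u=\varphi$ on $\partial\Omega$. It satisfies*
$$\|u\|_\infty\le\|\varphi\|_\infty+C(\Omega,f)\,\|\psi(\cdot,0)\|_\infty.$$

**(c) Regularity.** *In (b), let $0<\alpha\le1$ and $\varphi\in C^{2\alpha}(\partial\Omega)$. Suppose that $\psi(\cdot,s)$ is $\alpha$-Hölder, uniformly for bounded $s$. Then $u\in C^{0,\alpha}(\overline\Omega)$.*

Here $C^{2\alpha}$ means $C^{0,2\alpha}$ if $2\alpha\le1$, and $C^{1,2\alpha-1}$ otherwise. Parts (a), (b) and (c) contain Theorems 1, 2 and 3 of [DDT], in the numbering of the arXiv version. The Hessian quotient equations are the case $f=(\sigma_k/\sigma_l)^{1/(k-l)}$.

### Previous proofs

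The theorem of Dinew, Do and Tô extends that of Bedford and Taylor [BT] for the Monge–Ampère equation. Following Trudinger [T] and Jensen [J], they derive comparison from two results of measure theory. These are Alexandrov's theorem that convex functions are twice differentiable almost everywhere, and Jensen's lemma that certain contact sets have positive measure. For (b) and (c) they also use Li's defining function [Li], the solvability and boundary Hölder theory of the Laplace equation, and Charabati's barriers [Ch].

Harvey and Lawson [HL2] later proved existence and uniqueness for very general nonconcave operators with $\psi=\psi(z)$. Do and Nguyen [DN] proved comparison for concave $f$ without homogeneity. Their argument takes the shortest route I know in the literature, which is to quote the theorem on sums [CIL, Theorem 3.2]. The standard proofs of that theorem rest on the same two measure-theoretic results; see [HL1] and [PR].

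For concave $f$ one can also smooth subsolutions by convolution [DN]. This uses concavity of $F$ on matrices, a representation of $F$ as an infimum of affine operators, and the equivalence of viscosity and distributional subharmonicity. It does not cover (H2).

### What is new

The main contribution is the proof of Lemma 1, which to my knowledge is new. It replaces Alexandrov's theorem and Jensen's lemma by the identity
$$G(x,y)=G(x,0)+G(0,y)-G(0,0),\qquad\text{valid when }G(x,y)=a(x)+b(y),$$
and one radial barrier of the kind used in Hopf's maximum principle.

The rest of the proof is also shortened. One comparison estimate treats (H1), (H2) and interior regularity together. One family of smooth barriers replaces both the harmonic functions and the Hölder barriers. No integral appears, and no result from PDE or potential theory is quoted.

The proof gives slightly more than [DDT] states. It allows $\alpha=1$, and $\psi\ge0$ under (H1). When $\psi>0$, parts (b) and (c) need no concavity, because homogeneity gives (H2) with $\nu(s)=s$.

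The other ideas are classical, and are proved below where needed: sup-convolution and doubling of variables [J, CIL], perturbation to a strict subsolution [T, DDT], Perron's method [I], and Walsh's translation argument [W].

## 2. The maximum principle

In this section, Hessians are real and matrix norms are operator norms. The *mixed block* of a symmetric matrix $\begin{pmatrix}*&Z\\ Z^T&*\end{pmatrix}$ on $\mathbb R^m\times\mathbb R^m$ is $Z$.

**Lemma 1.** *Let $G(x,y)=a(x)+b(y)$ with $a,b\in C(\mathbb R^m)$, and let $O\subset\mathbb R^{2m}$ be open. Let $\mathcal M$ be the set of Hessians of lower tests of $G$ at points of $O$. Suppose that $\operatorname{tr}M\le T$ for all $M\in\mathcal M$. Then for every $M_0\in\mathcal M$ and $\varepsilon>0$ there is $M\in\mathcal M$ with $M\ge M_0-\varepsilon I$ whose mixed block has norm at most $\varepsilon$.*

*Proof.* The idea is that a large mixed block lets us raise the trace while barely lowering the matrix. Fix $p>4m$ with $2(T-\operatorname{tr}M_0)\le(p-4m)\varepsilon$, and put
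$$\gamma=4^{-p}\varepsilon/5,\qquad \sigma_0=\gamma p\,2^{-p-2}.$$

**Claim.** If $M\in\mathcal M$ has mixed block $Z$ with $\|Z\|>\varepsilon$, then there are $M'\in\mathcal M$ and $\sigma\ge\sigma_0$ such that
$$M'\ge M-2\sigma I,\qquad \operatorname{tr}M'\ge\operatorname{tr}M+(p-4m)\sigma.$$

Granting the claim, apply it repeatedly, starting from $M_0$. At every stage the trace bound gives $2\sum\sigma\le\varepsilon$. Since each $\sigma\ge\sigma_0$, the process stops, and its last matrix proves the lemma.

To prove the claim, translate so that $M=D^2q(0)$ for a lower test $q$ at $0\in O$. For $\zeta=(x,y)$ near $0$, Taylor's formula gives
$$
\begin{aligned}
G(\zeta)&=G(x,0)+G(0,y)-G(0,0)\\
&\ge q(x,0)+q(0,y)-q(0,0)\\
&=q(\zeta)+\tfrac12\langle E\zeta,\zeta\rangle+o(|\zeta|^2),
\qquad E=-\begin{pmatrix}0&Z\\ Z^T&0\end{pmatrix}.
\end{aligned}\tag{3}
$$
The form $\langle E\zeta,\zeta\rangle$ changes sign under $y\mapsto-y$. Hence $E$ has a unit eigenvector $e$ with eigenvalue $\|E\|=\|Z\|>\varepsilon$. On the sphere $|\zeta-e|=\frac14$,
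$$\tfrac12\langle E\zeta,\zeta\rangle\ge\tfrac12\|E\|\big(1-\tfrac12-\tfrac1{16}\big)>\tfrac7{32}\varepsilon>\gamma4^p.\tag{4}$$

For small $r>0$, minimize
$$w(\zeta)=r^{-2}(G-q)(r\zeta)-\gamma|\zeta-e|^{-p}$$
over the annulus $\frac14\le|\zeta-e|\le2$. The annulus contains $0$, and $w(0)=-\gamma$. On the inner sphere $w>0$, by (3) and (4). On the outer sphere $w\ge-\gamma2^{-p}$, because $G\ge q$. So the minimum is attained at an interior point $\zeta_1$.

Thus, up to an additive constant, $q(\zeta)+\gamma r^2|\zeta/r-e|^{-p}$ is a lower test of $G$ at $r\zeta_1\in O$. Its Hessian there is
$$M'=D^2q(r\zeta_1)+\sigma\big((p+2)\Pi-I\big),\qquad \sigma=\gamma p\,|\zeta_1-e|^{-p-2}\ge\sigma_0,$$
where $\Pi$ is the orthogonal projection onto the line spanned by $\zeta_1-e$. Since $|\zeta_1|\le3$, we have $D^2q(r\zeta_1)\ge M-\sigma_0I$ for small $r$. Therefore
$$M'\ge M-2\sigma I+(p+2)\sigma\Pi,$$
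which gives both inequalities of the claim. ∎

We deduce the form of the Jensen–Ishii principle that we need.

**Lemma 2.** *Let $u$ and $-v$ be bounded and upper semicontinuous on a compact set $K\subset\mathbb R^m$. Suppose that $u<v$ on $\partial K$ and $u>v$ somewhere. For every $\varepsilon>0$ there are $x,y\in\operatorname{int}K$, an upper test of $u$ at $x$ with Hessian $X$, and a lower test of $v$ at $y$ with Hessian $Y$, such that*
$$|x-y|<\varepsilon,\qquad u(x)>v(y),\qquad X\le Y+4\varepsilon I.$$

*Proof.* As $k\to\infty$, the compact sets
$$S_k=\{(x,y)\in K^2: u(x)-v(y)\ge\tfrac k3|x-y|^2\}$$
decrease to a subset of the diagonal of $(\operatorname{int}K)^2$. Fix $k$ so large that $x,y\in\operatorname{int}K$ and $|x-y|<\varepsilon$ for all $(x,y)\in S_k$. Define locally Lipschitz functions on $\mathbb R^m$ by
$$U(\xi)=\max_{x\in K}\big(u(x)-k|x-\xi|^2\big),\qquad V(\eta)=\min_{y\in K}\big(v(y)+k|y-\eta|^2\big).$$
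Put
$$G(\xi,\eta)=V(\eta)-U(\xi),\qquad W=G+k|\xi-\eta|^2,\qquad O=\{W<0\}.$$
The function $W$ tends to $+\infty$ at infinity, and $W(z,z)\le v(z)-u(z)<0$ for some $z\in K$. So $W$ attains its minimum in $O$. There a constant minus $k|\xi-\eta|^2$ is a lower test of $G$. Its Hessian $M_0$ annihilates all vectors $(h,h)$.

Now take any lower test of $G$ at any $(\xi,\eta)\in O$, and write its Hessian as
$$M=\begin{pmatrix}-X&Z\\ Z^T&Y\end{pmatrix}.$$
Let $x$ and $y$ attain $U(\xi)$ and $V(\eta)$. Since $W(\xi,\eta)<0$,
$$u(x)-v(y)>k\big(|x-\xi|^2+|\xi-\eta|^2+|\eta-y|^2\big)\ge\tfrac k3|x-y|^2.$$
So $(x,y)\in S_k$ and $u(x)>v(y)$.

Freezing $\xi$ gives a lower test $g$ of $V$ at $\eta$ with Hessian $Y$. By the definition of $V$, for small $h$,
$$g(\eta+h)\le v(y+h)+k|y-\eta|^2,\qquad g(\eta+h)\le v(y)+k|y-\eta-h|^2,$$
with equality at $h=0$. The first inequality shows that $Y$ is the Hessian of a lower test of $v$ at $y$. The second gives $Y\le2kI$. In the same way, $X$ is the Hessian of an upper test of $u$ at $x$, and $-X\le2kI$.

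Hence $\operatorname{tr}M\le4km$ for every such test. By Lemma 1 we can choose one with $M\ge M_0-\varepsilon I$ and $\|Z\|\le\varepsilon$. Evaluating on $(h,h)$ gives
$$\langle(Y-X)h,h\rangle\ge-2\varepsilon|h|^2-2\langle Zh,h\rangle\ge-4\varepsilon|h|^2.\qquad∎$$

On $\mathbb C^n=\mathbb R^{2n}$ we have
$$4\sum q_{j\bar k}h_j\bar h_k=\langle D^2q\,h,h\rangle+\langle D^2q\,(ih),ih\rangle.$$
So the complex Hessians of the two tests in Lemma 2 satisfy the same inequality, with $2\varepsilon$ in place of $4\varepsilon$.

## 3. Comparison

Put $R=\sup_\Omega|z|^2$. Part (a) is the case $D=\Omega$, $\delta=0$ of the following estimate.

**Proposition 3.** *Assume (H1) or (H2), and let $B>0$. There are constants $c,N>0$ with the following property. Let $D\subset\Omega$ be open and $0\le\delta<c$. In $D$, let $u$ be a subsolution with right side $\psi-\delta$, and let $v$ be a supersolution with right side $\psi$. If $|u|,|v|\le B$, then*
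$$\sup_D(u-v)\le\mu+2N\delta/c,\qquad\text{where }\ \mu=\max\Big\{0,\ \limsup_{z\to\partial D}(u-v)\Big\}.$$

*Proof.* We first choose $c$ so that the complex Hessian $A$ of every upper test of $u$ satisfies
$$F\big((1+\tau)A+\tau I\big)\ge F(A)+c\tau\qquad(0<\tau<1).\tag{5}$$
Under (H1), $f$ is superadditive on $\overline\Gamma$, so $c=F(I)$ works. Under (H2), put
$$\psi_0=\inf_\Omega\psi(\cdot,-B),\qquad c=\tfrac12\min\{\psi_0,\nu(\psi_0/2)\}.$$
Then $F(A)\ge\psi_0-\delta\ge\psi_0/2$. So $t\mapsto F(tA)$ is increasing, with derivative at least $\nu(F(tA))/t\ge c$ on $[1,2]$. This gives (5).

Let $N=B+2R+1$, fix $\tau\in(\delta/c,1)$, and set
$$\tilde u=u-\mu+\tau\,(u+2|z|^2-N).$$
The bracket lies in $[-2N,-1]$. Hence $\tilde u\le u$, and $\{\tilde u\ge v\}$ is a compact subset of $D$.

Suppose that $\tilde u>v$ somewhere. Apply Lemma 2, with $\varepsilon<\tau/2$, to $\tilde u$ and $v$ on a fixed compact neighbourhood $K\subset D$ of that subset. We obtain $x,y\in K$ with $|x-y|<\varepsilon$ and $u(x)>v(y)$. We also obtain complex Hessians $A$ of an upper test of $u$ at $x$, and $A'$ of a lower test of $v$ at $y$, with
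$$(1+\tau)A+2\tau I\le A'+2\varepsilon I.$$
By (5) and the monotonicity of $F$ and $\psi$,
$$\psi(y,v(y))\ge F(A')\ge F(A)+c\tau\ge\psi(x,v(y))+c\tau-\delta.$$
Since $c\tau>\delta$, for small $\varepsilon$ this contradicts the uniform continuity of $\psi$ on $K\times[-B,B]$.

Thus $\tilde u\le v$, and so $u-v\le\mu+2N\tau$. Let $\tau\downarrow\delta/c$. ∎

## 4. Existence and uniqueness

Assume the hypotheses of (b), and let $d(z)=\operatorname{dist}(z,\partial\Omega)$.

### A global defining function

There are $\rho\in C^2(\overline\Omega)$ and $L>0$ with
$$-Ld\le\rho\le0,\qquad F(H\rho-I)\ge1.\tag{6}$$

To see this, take a collar $\{d\le d_0\}\subset\overline\Omega$ on which $\lambda(H\rho_0)\in\Gamma$, and choose $\eta>0$ with $\rho_0<-3\eta$ on $\{d=d_0\}$. Put $P=\eta(|z|^2/R-2)$, so that $-2\eta\le P\le-\eta$. Let $\chi$ be a smooth convex function equal to $\max(t,0)$ for $|t|\ge\eta$. Define $\rho_1=P+\chi(\rho_0-P)$ on the collar, and $\rho_1=P$ elsewhere.

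Then $\rho_1\in C^2(\overline\Omega)$. On the collar, $\rho_0\le\rho_1\le0$ and
$$H\rho_1\ge(1-\chi')\tfrac\eta RI+\chi'H\rho_0,\qquad 0\le\chi'\le1.$$
Hence $F(H\rho_1)>0$ on $\overline\Omega$. By compactness and homogeneity, a large multiple of $\rho_1$ satisfies (6).

### Barriers

Suppose that $\xi\in\partial\Omega$, a real affine function $\ell$, and numbers $a,\kappa>0$ satisfy
$$|\varphi(z)-\ell(z)|\le a+\kappa|z-\xi|^2\ \text{ on }\partial\Omega,\qquad \kappa\ge\max_{\overline\Omega}\psi(z,\ell(z)).\tag{7}$$
Define
$$b^\pm=\ell\pm\big[a+\kappa(|z-\xi|^2-\rho)\big].$$
Then $b^-\le\varphi\le b^+$ on $\partial\Omega$, and $b^-\le\ell$ in $\Omega$. By (6) and (1),
$$F(Hb^-)=\kappa F(H\rho-I)\ge\kappa\ge\psi(z,b^-),\qquad F(Hb^+)=F(-Hb^-)=0.$$
So $b^-$ is a subsolution and $b^+$ is a supersolution.

Since $\varphi$ is continuous, (7) holds with $\ell\equiv\varphi(\xi)$, any $a>0$, and $\kappa$ large. In that case $b^\pm(\xi)=\varphi(\xi)\pm a$.

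### Proof of (b)

Let $\mathcal S$ be the set of subsolutions $w$ with $\limsup_{z\to\xi}w(z)\le\varphi(\xi)$ for all $\xi\in\partial\Omega$, and let $u=\sup_{w\in\mathcal S}w$. Every $b^-$ belongs to $\mathcal S$, and by (a) every $b^+$ dominates $\mathcal S$. Thus
$$b^-\le u\le b^+\quad\text{whenever (7) holds.}\tag{8}$$
So $u$ and its upper and lower semicontinuous envelopes $u^*,u_*$ are bounded and tend to $\varphi$ at the boundary.

*The function $u^*$ is a subsolution.* Let $q$ be an upper test of $u^*$ at $z_0$. Choose $w_j\in\mathcal S$ and $y_j\to z_0$ with $w_j(y_j)\to u^*(z_0)$. Let $z_j$ maximize $w_j-q-|z-z_0|^4$ on a small closed ball about $z_0$. The maximum is at most $-|z_j-z_0|^4$, and it is at least the value at $y_j$, which tends to $0$. Hence $z_j\to z_0$ and $w_j(z_j)\to u^*(z_0)$. Passing to the limit in the subsolution conditions for $w_j$ at $z_j$ gives those for $q$ at $z_0$. Therefore $u^*\in\mathcal S$ and $u=u^*$.

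*The function $u_*$ is a supersolution.* Otherwise some lower test $q$ at some $z_0$ has $F(Hq(z_0))>\psi(z_0,q(z_0))$. For small $s>0$, the function
$$\tilde q=q+s^4/2-|z-z_0|^4$$
satisfies $F(H\tilde q)>\psi(z,\tilde q)\ge0$ in the ball $|z-z_0|<s$, so it is a subsolution there. Near the boundary of the ball, $\tilde q<q\le u$. Replacing $u$ by $\max(u,\tilde q)$ in the ball gives a member of $\mathcal S$, because an upper test of a maximum is an upper test of one of the two functions. Hence $u\ge\tilde q$ near $z_0$, contradicting $u_*(z_0)=q(z_0)$.

Now (a) gives $u\le u_*$. So $u$ is a solution, continuous on $\overline\Omega$ with boundary values $\varphi$. Uniqueness follows from (a). Finally, (a) gives
$$\|\psi(\cdot,0)\|_\infty\,\rho-\|\varphi\|_\infty\ \le\ u\ \le\ \|\varphi\|_\infty,$$
since the left side is a nonpositive subsolution and the right side is a supersolution. ∎

## 5. Hölder regularity

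**At the boundary.** There are a constant $C_0$ and affine functions $\ell_\xi$, for $\xi\in\partial\Omega$, such that
$$|\nabla\ell_\xi|\le C_0,\qquad |\varphi(z)-\ell_\xi(z)|\le C_0|z-\xi|^{2\alpha}\quad(z\in\partial\Omega).$$
If $2\alpha\le1$, take $\ell_\xi\equiv\varphi(\xi)$. Otherwise cover $\partial\Omega$ by finitely many graph charts, whose coordinates are real linear functions on $\mathbb C^n$, and take the first-order Taylor polynomial of $\varphi$ at $\xi$. The $\ell_\xi$ are uniformly bounded on $\overline\Omega$, so we may enlarge $C_0$ to bound all the values $\psi(z,\ell_\xi(z))$.

Let $0<t\le1$. Considering the cases $s^2\le t$ and $s^2\ge t$ shows that
$$s^{2\alpha}\le t^\alpha+t^{\alpha-1}s^2\qquad(s\ge0).$$
Thus (7) holds with $\ell=\ell_\xi$, $a=C_0t^\alpha$ and $\kappa=C_0t^{\alpha-1}$. For $z\in\overline\Omega$ with $|z-\xi|=t$, (8) and (6) give
$$|u(z)-u(\xi)|\le C_0t+C_0t^\alpha+C_0t^{\alpha-1}(t^2+Lt)\le C_1t^\alpha,\tag{9}$$
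where $C_1=(3+L)C_0$.

**In the interior.** Let $B=\|u\|_\infty+1$, and let $C_2$ be an $\alpha$-Hölder constant of $\psi(\cdot,s)$ for $|s|\le B$. For small $h\in\mathbb C^n$, put
$$D=\Omega\cap(\Omega-h),\qquad \delta=C_2|h|^\alpha<c.$$
In $D$, the translate $u(\cdot+h)$ is a subsolution with right side $\psi-\delta$, and $u$ is a supersolution. If $z\in\partial D$, then $z$ and $z+h$ lie in $\overline\Omega$ and one of them lies on $\partial\Omega$. So (9) gives $u(z+h)-u(z)\le C_1|h|^\alpha$ on $\partial D$. By Proposition 3,
$$u(z+h)-u(z)\le\big(C_1+2NC_2/c\big)|h|^\alpha\qquad(z\in D).$$
This holds for all small $h$, and $u$ is bounded and continuous on $\overline\Omega$. Hence $u\in C^{0,\alpha}(\overline\Omega)$, which proves (c). ∎
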